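\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb{CP}^{n-1}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\re}{Re}

\title{An energy method for gluing constant scalar curvature\\
K\"ahler metrics of Poincar\'e type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Feng: if a compact constant scalar
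curvature K\"ahler manifold without holomorphic vector fields is blown up at
finitely many points, the complement of the exceptional divisors carries
constant scalar curvature K\"ahler metrics of Poincar\'e type. The linearized
equation is solved on the whole glued manifold by the Riesz representation
theorem. The estimate needed for this follows from the theorems of Hardy and
Hartogs.
\end{abstract}

\section{Introduction}

Throughout, $(X,\omega_X)$ is a compact connected K\"ahler manifold of complex
dimension $n$ whose scalar curvature is a constant $s_X$; in short, $\omega_X$
is cscK. We look for complete cscK metrics on the complement of a divisor which
behave, transversally to the divisor, like the hyperbolic cusp
\[
\frac{\sqrt{-1}\,dz\wedge d\bar z}{|z|^2\log^2|z|^2},\qquad 0<|z|<1 .
\]
Such metrics are said to be of Poincar\'e type (Definition~\ref{def:PT}). The
purpose of this article is to give a simpler proof of the following theorem.

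\begin{thm}[Feng \cite{Fe}]\label{thm:main}
Assume that every holomorphic vector field on $X$ which has a zero vanishes
identically. Let $\pi:Y\to X$ be the blow-up at distinct points
$p_1,\dots,p_k$, with exceptional divisors $E_1,\dots,E_k$. Then for every
sufficiently small $\ep>0$ there is a cscK metric of Poincar\'e type on
$Y\setminus\bigcup_iE_i$ in the class
\[
\pi^*[\omega_X]-\ep^2\sum_{i=1}^k[E_i].
\]
\end{thm}

We assume $n\ge2$ until Section~\ref{sec:discussion}, where the classical case
of curves is recalled.

\paragraph{Earlier work}
Theorem~\ref{thm:main} is the cuspidal counterpart of the blow-up theorem of
Arezzo--Pacard \cite{AP}. The Burns--Simanca metric is replaced by a
scalar-flat metric on $\C^n\setminus\{0\}$ due to Hwang--Singer \cite{HS}, also
studied by Fu--Yau--Zhou \cite{FYZ}. Sektnan \cite{Se} considered blow-ups at
points away from an existing cusp divisor.

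The proof in \cite{Fe} inverts the Lichnerowicz operator of the model by
patching inverses on its two ends. The nonzero Fourier modes on the cusp are
treated by separation of variables and a summation over annuli. Nonlinear
boundary value problems are then solved on the two pieces, with a modified
equation on the model, and their Cauchy data are matched. A last argument
removes the modification. Here we use the same model, but none of these steps,
and no Fredholm theory on noncompact spaces.

\paragraph{Strategy of the proof and outline of the article}
\begin{itemize}
\item Sections~\ref{sec:model} and~\ref{sec:ends} describe the model.
Section~\ref{sec:setup} glues it to $\omega_X$, and Section~\ref{sec:spaces}
introduces the function spaces.
\item The main point of Section~\ref{sec:linear} is a Hardy inequality for
$\bar\partial\nabla^{1,0}$ which is uniform in $\ep$. It gives an $L^2$
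solution of the linearized equation directly. On a cusp, this solution is
automatically close to its circle average, because the circles are short. The
equation for the average factors into two second order equations.
\item The solution tends to a holomorphy potential $q$ on each $E_i\cong\PP$,
up to a multiple of the cusp potential. In Section~\ref{sec:existence} we
replace $q$ by $\log(1+q)$, which is the potential of another Fubini--Study
metric. The cscK equation itself then becomes a single fixed point problem.
\end{itemize}

Several ingredients are borrowed. Using one global fixed point problem, and
improving the approximate solution by a Green function, follows
Sz\'ekelyhidi \cite{Sz12,Sz14}; see also Biquard--Rollin \cite{BR}. Fine
\cite{Fi} bounded the Lichnerowicz operator from below, in an adiabatic limit,
by combining Poincar\'e inequalities for $d$ and for $\bar\partial$ on vector
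fields. Circle averaging, the limit operator on the cusp, and the enlargement
of spaces of decaying functions by potentials on the divisor come from Auvray
\cite{Au13,Au17b} and are used in \cite{Se,Fe}. No result of \cite{Fe},
\cite{Se} or \cite{Au13,Au17b} is assumed below; we rely only on textbook
elliptic theory and K\"ahler geometry.

\paragraph{Notation}
We write $\Delta=g^{j\bar k}\partial_j\partial_{\bar k}$ and
$S=-\Delta\log\det g$. For real $u$ let $\D u=\bar\partial\nabla^{1,0}u$, and
define the real elliptic operator $L$ by
$\int v\,Lu=\re\int\langle\D u,\D v\rangle$ for compactly supported $v$. The
standard formulas \cite[Chapter~4]{Sz14} are
\begin{equation}\label{eq:L}
Lu=\Delta^2u+R^{j\bar k}u_{j\bar k}+Bu,\qquad
\frac{d}{dr}\Big|_{r=0}S(\omega+r\ddb u)=-Lu+Bu,
\end{equation}
where $Bu=\re(g^{j\bar k}S_ju_{\bar k})$. The parameter $\ep$ is always small,
$\ell=|\log\ep|$, and constants $C$ do not depend on $\ep$. We write
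$A\approx A'$ for $C^{-1}A\le A'\le CA$. Expansions may be differentiated. For
instance, the $j$-th derivatives of a term $O(|\zeta|^m)$ are
$O(|\zeta|^{m-j})$.

\section{Momentum construction of the model metric}\label{sec:model}

\begin{definition}[\cite{Au17a}]\label{def:PT}
Let $D$ be a smooth divisor in a compact K\"ahler manifold $(Y,\omega_Y)$, cut
out by a section $\sigma$ of the Hermitian line bundle $\mathcal O(D)$. Put
$h=\log(\Lambda-\log|\sigma|^2)$, with $\Lambda$ so large that
$\omega_h=\omega_Y-\ddb h$ is positive. A smooth K\"ahler metric
$\omega=\omega_Y+\ddb\psi$ on $Y\setminus D$ is of \emph{Poincar\'e type in the
class} $[\omega_Y]$ if it is uniformly equivalent to $\omega_h$, if
$|\psi|\le Ch$ near $D$, and if all covariant derivatives of positive order of
$\omega$ and $\psi$ are bounded with respect to $\omega_h$.
\end{definition}

On $\C^n\setminus\{0\}$ let $x=\log|\zeta|^2$, and consider $\ddb F(x)$ with
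$F',F''>0$. Put $\tau=F'$ and write $F''=\varphi(\tau)$. The determinant of the
metric is $e^{-nx}\tau^{n-1}\varphi$, and
$\Delta u=\tau^{1-n}\partial_\tau(\tau^{n-1}\partial_xu)$ for radial $u$. Hence
\[
S=\tau^{1-n}\,\partial_\tau^2\big(\tau^n-\tau^{n-1}\varphi\big).
\]
The Hwang--Singer metric $\omega_{HS}=\ddb F$ is the scalar-flat metric given
by
\begin{equation}\label{eq:profile}
\varphi(\tau)=\frac{\tau^n-n\tau+n-1}{\tau^{n-1}},\qquad
dx=\frac{d\tau}{\varphi},\qquad dF=\tau\,dx,\qquad \tau>1 .
\end{equation}
The profile $\varphi$ is positive, has a double zero at $1$ and grows linearly.
So $x$ ranges over $\R$, and the metric is defined on all of
$\C^n\setminus\{0\}$.

\section{The two ends of the model metric}\label{sec:ends}

Put $a=\frac2{n(n-1)}\le1$, and $t=\log(-x)$ for $0<|\zeta|<1$. We call
$\{t\ge0\}$ the \emph{cusp}.

\begin{lem}\label{lem:ends}
For suitable constants of integration in \eqref{eq:profile}, as
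$|\zeta|\to\infty$,
\[
F=|\zeta|^2+2\log|\zeta|^2+O(|\zeta|^{-2})\quad(n=2),\qquad
F=|\zeta|^2+O(|\zeta|^{4-2n})\quad(n\ge3).
\]
As $t\to\infty$, we have $F=x-at+\mathrm{const}+O(te^{-t})$, with the same
bound for all $t$-derivatives of the error.
\end{lem}

\begin{proof}
At infinity $1/\varphi=\tau^{-1}+n\tau^{-n}+O(\tau^{-n-1})$. We may therefore
take $x=\log\tau-\frac n{n-1}\tau^{1-n}+O(\tau^{-n})$. Then $e^{-x}$ is an
analytic function of $1/\tau$, and inverting gives a convergent expansion
$\tau=e^x+\frac n{n-1}e^{(2-n)x}+O(e^{(1-n)x})$. Now integrate in $x$.

At $\tau=1$ the function $1/\varphi$ is meromorphic with leading term
$a(\tau-1)^{-2}$. So $-x=a/(\tau-1)+b\log(\tau-1)+(\text{analytic})$ for some
constant $b$. In terms of $r=\log\frac a{\tau-1}$ this says
$t=r+O(re^{-r})$, and hence $r=t+O(te^{-t})$, with all derivatives. Finally
$\frac d{dt}(F-x)=-(\tau-1)e^t=-a+O(te^{-t})$.
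\end{proof}

We use the customary quasi-coordinates \cite{CY,Ko}. Let $y$ be a point of the
cusp, $T=t(y)$, and let $U$ be a unitary matrix with $Ue_1=y/|y|$. Define
\[
\kappa_y(w,v)=\exp(e^Tw/2)\,U(1,v),\qquad
w\in\C,\ |w+1|<\tfrac12,\quad v\in\C^{n-1},\ |v|<\tfrac12 .
\]
This is a local biholomorphism with $\kappa_y(-1,0)=y$. We call it the chart at
height $T$. In it, $x=e^T\re w+\log(1+|v|^2)$. Thus $|t-T|<2$ and
$t=T+\log(-\re w)+O(e^{-T})$. By Lemma~\ref{lem:ends},
\begin{equation}\label{eq:product}
\kappa_y^*\omega_{HS}=\omega_{FS}+a\,\omega_P+O(e^{-3T/4})
\quad\text{in every }C^j,
\end{equation}
where $\omega_{FS}=\ddb\log(1+|v|^2)$ and $\omega_P=-\ddb\log(-\re w)$. These
two metrics have Ricci forms $n\omega_{FS}$ and $-2\omega_P$.

The rotation $\zeta\mapsto e^{\sqrt{-1}\theta}\zeta$ translates $w$ by
$2\sqrt{-1}\theta e^{-T}$. This has two consequences:
\begin{equation}\label{eq:circles}
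\text{the circle through $y$ has length at most $Ce^{-T}$, and $\kappa_y$ is at
most $Ce^T$-to-one.}
\end{equation}

\section{Set up of the gluing}\label{sec:setup}

Let $M=X\setminus\{p_1,\dots,p_k\}=Y\setminus\bigcup_iE_i$. Multiplying
$\omega_X$ by a constant only reparametrizes $\ep$. So we may assume that the
$p_i$ are the centres of disjoint coordinate balls $\{|z|<2\}$ on which
$\omega_X=\ddb(|z|^2+O(|z|^4))$. On each ball put $\zeta=z/\ep$. We enlarge $X$
rather than shrink the model, so that the cusps do not depend on $\ep$. The
local length scale is
\[
\rho=\max(1,|\zeta|)\ \text{ on the balls }\{|z|\le1\},\qquad
\rho=1/\ep\ \text{ elsewhere.}
\]

For $n\ge3$ put $G=0$. For $n=2$ the logarithm in Lemma~\ref{lem:ends} has to
be continued over $X$. Let $L_X$ be the operator $L$ of $\omega_X$.

\begin{lem}\label{lem:green}
If $n=2$, there is a real $G\in C^\infty(M)$ such that $L_XG$ is constant on
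$M$ and $G=2\log|z|^2+\mathrm{const}+O(|z|)$ near each $p_i$.
\end{lem}

\begin{proof}
Choose $G_0\in C^\infty(M)$ equal to $2\log|z|^2$ near each $p_i$. This
function is biharmonic on $\R^4\setminus\{0\}$, so the function $L_XG_0$ on $M$
is $O(|z|^{-2})$ and lies in $L^{3/2}(X)$. If $L_Xu=0$ on $X$, then
$\nabla^{1,0}u$ is holomorphic and vanishes at a maximum of $u$, so $u$ is
constant. As $L_X$ is self-adjoint, there is $u\in W^{4,3/2}(X)\subset C^1(X)$
with $L_Xu=\mathrm{const}-L_XG_0$. Interior estimates on balls of radius
$|z|/2$ show that the bound $u-u(p_i)=O(|z|)$ can be differentiated. Take
$G=G_0+u$.
\end{proof}

Put $\omega_{out}=\ep^{-2}\omega_X+\ddb G$ and
$s_\ep=\ep^2s_X-\ep^4L_XG\in\R$. Define $R$ by
\[
\ep^2R^{n+3}=1,\qquad\text{so that }1\ll R\ll1/\ep .
\]
On each ball, $\omega_{out}$ has a potential
$F_{out}=|\zeta|^2+O(\ep^2|\zeta|^4)$ if $n\ge3$, and
$F_{out}=|\zeta|^2+2\log|\zeta|^2+O(\ep^2|\zeta|^4+\ep|\zeta|)$ if $n=2$. Hence
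\begin{equation}\label{eq:mismatch}
F_{out}-F=O(R^{1-n})\qquad\text{on }R\le|\zeta|\le2R .
\end{equation}
Indeed $\ep^2R^4=R^{1-n}$. The remaining terms are $R^{4-2n}$ for $n\ge3$, and
$\ep R+R^{-2}=R^{-3/2}+R^{-2}$ for $n=2$.

Fix a smooth $\gamma$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.
The approximate solution is
\[
\omega_\ep=\ddb\big(F+\gamma(|\zeta|/R)(F_{out}-F)\big)\ \text{ on each }
\{0<|\zeta|\le2R\},\qquad \omega_\ep=\omega_{out}\ \text{ elsewhere.}
\]
It is a K\"ahler metric on $M$. It is uniformly equivalent to the Euclidean
metric in $\zeta$ on the \emph{necks} $\{1<|\zeta|<1/\ep\}$, and
$\ep^2\omega_\ep\to\omega_X$ smoothly on compact subsets of $M$.

\begin{lem}\label{lem:error}
$S(\omega_\ep)$ vanishes on $\{|\zeta|\le R\}$, and on $M$ we have
$|\nabla^j(S(\omega_\ep)-s_\ep)|\le C_jR^{-1}\rho^{-n-2-j}$ for all $j\ge0$.
\end{lem}

\begin{proof}
On $\{|\zeta|\le2R\}$, both $s_\ep$ and, by \eqref{eq:mismatch},
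$S(\omega_\ep)$ are $O(R^{-n-3})$, while $\rho\le2R$. Elsewhere
$S(\omega_\ep)=s_\ep$ if $n\ge3$. If $n=2$, then $\ddb G$ is a perturbation of
$\ep^{-2}\omega_X$ of relative size $O(\rho^{-2})$, and $s_\ep$ includes its
linear contribution. The quadratic remainder is $O(\rho^{-6})$, and
$\rho^{-6}\le R^{-2}\rho^{-4}$.
\end{proof}

From now on, $L$, $B$, $\D$, lengths and integrals on $M$ refer to
$\omega_\ep$, and $\|\cdot\|_2$ is the $L^2$ norm. Since the cusps have finite
volume,
\begin{equation}\label{eq:volume}
\int_M\rho^{-2n}\le C\ell,\qquad \operatorname{Vol}(M)\approx\ep^{-2n}.
\end{equation}

\section{Weighted H\"older spaces}\label{sec:spaces}

Points of the cusps already have charts $\kappa_y$. For any other $y\in M$, let
$\kappa_y$ parametrize by the unit ball a coordinate ball centred at $y$. We
take the $\zeta$-ball of radius $\rho(y)/10$ if $|z(y)|<1$, and otherwise a
ball of fixed small radius in a fixed finite atlas of $X$. Then the metrics
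$\rho(y)^{-2}\kappa_y^*\omega_\ep$ are uniformly positive, and uniformly
bounded in every $C^j$.

Fix $\alpha\in(0,1)$ and put $|u|_{j,y}=\|\kappa_y^*u\|_{C^{j,\alpha}}$. The
interior Schauder estimate on a chart, applied to a weak solution, reads
\begin{equation}\label{eq:schauder}
\|\kappa_y^*u\|_{C^{4,\alpha}(\text{half-size chart})}\le
C\big(\rho(y)^4|Lu|_{0,y}+\|\kappa_y^*u\|_{L^2}\big).
\end{equation}
Changes of chart are uniformly bounded with all derivatives. So weighted bounds
on all half-size charts give the same bounds on the full charts, and we shall
not distinguish the two.

Let $t_+$ equal $t$ on the cusps and $0$ elsewhere, and put
\[
\eta=a/4,\qquad
\|u\|_{j,\delta}=\sup_{y\in M}\rho(y)^\delta e^{\eta t_+(y)}|u|_{j,y}.
\]
Note that $\eta\le\frac14$ and $\eta+\eta^2<2a$. Let $\chi_i$ equal $\gamma(t)$
on the $i$-th cusp and $0$ elsewhere. Let $\cQ$ be the space of functions
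$q=\zeta^*H\zeta/|\zeta|^2$ on $\PP$ with $H$ Hermitian, with any fixed norm.
Recall that the eigenvalues of $-\Delta_{FS}$ on $\PP$ are $j(j+n-1)$,
$j\ge0$, and that $\cQ$ is the sum of the eigenspaces with $j=0,1$.

\begin{definition}
The Banach spaces $\cX$ and $\cY$ consist of the real functions
\[
\phi=u+\sum_i\chi_i\,(q_i+\lambda_it),\qquad f=g+\sum_ic_i\chi_i
\qquad(q_i\in\cQ,\ \lambda_i,c_i\in\R)
\]
for which the respective norms
\[
\|\phi\|_\cX=\|u\|_{4,n-2}+\sum_i(|q_i|+|\lambda_i|),\qquad
\|f\|_\cY=\|g\|_{0,n+2}+\sum_i|c_i|
\]
are finite.
\end{definition}

These decompositions are unique. Let $\bar f$ be the mean value of $f\in\cY$
over $M$. We have $|f|\le C\|f\|_\cY\,\rho^{-n-2}$ and
$\rho^{-n-2}\le\ep^{2-n}\rho^{-2n}$. So \eqref{eq:volume} gives
$|\bar f|\le C\ell\ep^{n+2}\|f\|_\cY$. Since $\|1\|_\cY\le C\ep^{-n-2}$, we
obtain
\begin{equation}\label{eq:mean}
\|f-\bar f\|_\cY\le C\ell\|f\|_\cY,\qquad
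\|\rho^2f\|_2\le C\ell^{1/2}\|f\|_\cY .
\end{equation}

\section{Linear theory}\label{sec:linear}

In this section we construct a right inverse of $L$ modulo constants, with
norm bounded by a power of $\ell$. Let $X_0$ be the complement in $X$ of the
balls $\{|z|<\frac12\}$, and let $m(u)$ be the $\omega_X$-mean of $u$ over
$X_0$.

\begin{lem}\label{lem:hardy}
For all real $u\in C_c^\infty(M)$,
\[
\|\rho^{-1}du\|_2\le C\|\D u\|_2,\qquad
\|\rho^{-2}(u-m(u))\|_2\le C\ell\,\|\rho^{-1}du\|_2 .
\]
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that $\|\rho^{-1}V\|_2\le C\|\bar\partial V\|_2$ for
every smooth $(1,0)$ vector field $V$ compactly supported in a neck or in an
open cusp $\{t>0\}$.

On a neck, apply Hardy's inequality in $\R^{2n}$ to each Cartesian component
$b$ of $V$:
\[
\int|b|^2|\zeta|^{-2}\le C\int|db|^2=2C\int|\bar\partial b|^2 .
\]

Cover a cusp by finitely many regions $\zeta=e^{w/2}U(1,v)$, with $U$ unitary,
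$|v|<\frac12$ and $w\in\C/4\pi\sqrt{-1}\,\mathbb Z$. Put $s=-x$ and
$\theta=\operatorname{Im}w$, so that
$2\partial_{\bar w}=-\partial_s+\sqrt{-1}\partial_\theta$ for fixed $v$. By
\eqref{eq:product}, the metric is uniformly equivalent to
$s^{-2}|dw|^2+|dv|^2$. Write $V=V^0\partial_w+\sum_{j\ge1}V^j\partial_{v_j}$.
With respect to $ds\,d\theta\,dv$, the density of $\|V\|_2^2$ is comparable to
$s^{-4}|V^0|^2+s^{-2}\sum_{j\ge1}|V^j|^2$. The density of
$\|\bar\partial V\|_2^2$ is at least
$C^{-1}(s^{-2}|V^0_{\bar w}|^2+\sum_{j\ge1}|V^j_{\bar w}|^2)$. It therefore
suffices to show, for fixed $v$, for $\beta\in\{0,1\}$ and for compactly
supported $b$, that
\[
\int s^{-2\beta}|2b_{\bar w}|^2\,ds\,d\theta\ge
\frac14\int s^{-2\beta-2}|b|^2\,ds\,d\theta .
\]
Put $b=s^\beta g$. Expanding the square and integrating the cross terms by
parts, the left side becomes
\[
\int\Big|-g_s+\sqrt{-1}g_\theta-\frac\beta sg\Big|^2
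=\int|g_s|^2+\int\Big|\sqrt{-1}g_\theta-\frac\beta sg\Big|^2
+\beta\int\frac{|g|^2}{s^2}.
\]
This is at least $\frac14\int|g|^2/s^2$ by the one-dimensional Hardy
inequality. The claim follows.

Let $K$ be the union of $X_0$ and the annuli $\{\frac14\le|\zeta|\le2\}$.
Choose cut-off functions supported in the open cusps and in the necks, equal to
$1$ on their parts outside $K$, with gradients at most $C/\rho$. The claim then
gives, for every compactly supported $V$ on $M$,
\begin{equation}\label{eq:compacterror}
\|\rho^{-1}V\|_2\le C\|\bar\partial V\|_2+C\|\rho^{-1}V\|_{L^2(K)} .
\end{equation}

\emph{Step 2.} Suppose the first inequality of the lemma fails. Then there are
$\ep_j\to0$ and $V_j=\nabla^{1,0}u_j$ with $\|\rho^{-1}V_j\|_2=1$ and
$\|\bar\partial V_j\|_2\to0$. We use the interior estimate for $\bar\partial$
and Rellich's theorem, and pass to a subsequence, to obtain limits on the model
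and on $X$.

In each coordinate $\zeta$, the fields $V_j$ converge in
$L^2_{loc}(\C^n\setminus\{0\})$ to a holomorphic field $V$ with
$\int_{|\zeta|>1}|V|^2|\zeta|^{-2}<\infty$ in the Euclidean metric. By
Hartogs' theorem $V$ is entire. The spherical means of $|V|^2$ are then
nondecreasing, so $V=0$.

On a compact set $K'\subset M$, scaling gives
\[
\|\rho^{-1}V_j\|_{L^2(K')}\approx\|\ep_j^{-n}V_j\|_{L^2(K',\omega_X)},\qquad
\|\bar\partial V_j\|_{L^2(K')}\approx
\|\ep_j^{-n}\bar\partial V_j\|_{L^2(K',\omega_X)} .
\]
So $\ep_j^{-n}V_j$ converges in $L^2_{loc}(M,\omega_X)$ to a holomorphic field
$W$, which extends over $X$ by Hartogs' theorem. The exact forms
$\ep_j^{2-n}du_j$ converge as well. By the Poincar\'e inequality their limit is
exact, so $W=\nabla^{1,0}_{\omega_X}u$ on $M$ for a real function $u$. The form
$du$ extends to a smooth closed form on $X$, and punctured balls are connected,
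so $u$ extends smoothly. Thus $W$ vanishes at a maximum of $u$, and $W=0$ by
hypothesis.

Hence $\|\rho^{-1}V_j\|_{L^2(K)}\to0$, contradicting \eqref{eq:compacterror}.

\emph{Step 3.} On $X_0$, the second inequality is the rescaled Poincar\'e
inequality of $\omega_X$. After multiplying $u-m(u)$ by a cut-off function with
gradient supported in $X_0$, it remains to treat a bounded function $b$
supported in one punctured ball $\{0<|z|<1\}$.

Parametrize each real ray by $\xi\le2\ell$, where $\xi=x$ for $x\ge0$ and
$\xi=-\log(1-x)$ for $x\le0$. Then $|\partial_\xi|\approx\rho$. The measure
$\rho^{-4}\,d\mathrm{vol}$ is comparable to $\mu(\xi)\,d\xi$ times the measure
of the unit sphere, where $\mu=e^{(n-2)\xi}$ for $\xi\ge0$ and $\mu=e^\xi$ for
$\xi\le0$. The primitive $\tilde\mu(\xi)=\int_{-\infty}^\xi\mu$ satisfies
$\tilde\mu\le C\ell\mu$. So on each ray
\[
\int b^2\mu=-2\int b\,b_\xi\,\tilde\mu
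\le C\ell\Big(\int b^2\mu\Big)^{1/2}\Big(\int b_\xi^2\,\mu\Big)^{1/2}.
\]
Cancel one factor, square, and integrate over the sphere.
\end{proof}

An $L^2$ solution may grow like $e^{t/2}$ along a cusp. The next lemma improves
this bound to an expansion. It concerns only the model metric.

\begin{lem}\label{lem:cusp}
Suppose $c\in[-1,1]$, and that $|u|_{4,y}\le e^{t(y)/2}$ and
$|Lu-c|_{0,y}\le e^{-\eta t(y)}$ for all $y$ in the cusp. Then there are
$q\in\cQ$ and $\lambda\in\R$ such that, for all such $y$,
\[
|q|+|\lambda|\le C,\qquad |u-q-\lambda t|_{4,y}\le Ce^{-\eta t(y)} .
\]
\end{lem}

\begin{proof}
Let $u^0$ be the average of $u$ under the circle action. The action is
isometric and permutes the charts, so $u^0$ satisfies the same hypotheses. By
\eqref{eq:circles},
\begin{equation}\label{eq:average}
|u-u^0|\le Ce^{-t}e^{t/2}=Ce^{-t/2}.
\end{equation}

Invariant functions are functions on $[0,\infty)\times\PP$. Put
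$\cT=\partial_t^2-\partial_t$; this is the Laplacian of $\omega_P$ acting on
functions of $\log(-\re w)$. By \eqref{eq:L} and \eqref{eq:product}, on
invariant functions $L$ agrees with
\[
L_\infty=(a^{-1}\cT+\Delta_{FS})^2-2a^{-2}\cT+n\Delta_{FS}
\]
up to an operator of order four without constant term, whose coefficients are
$O(e^{-3t/4})$ with all derivatives. Since $\frac12-\frac34\le-\eta$, we get
$|L_\infty u^0-c|\le Ce^{-\eta t}$. Put $\lambda=a^2c/2$, so that
$L_\infty(\lambda t)=c$.

Substituting $\Delta_{FS}=-j(j+n-1)$ and $2/a=n(n-1)$, one finds
\[
a^2L_\infty=(\cT-A_+)(\cT-A_-),
\]
where $A_\pm$ act on the $j$-th eigenspace as
\[
A_+=a(j+n)(j+n-1),\qquad A_-=a\,j(j-1).
\]
Thus $\ker A_+=0$ and $\ker A_-=\cQ$. Both operators are at least $2a$ on the
orthogonal complements of their kernels.

Write $\|\cdot\|$ for the norm of $L^2(\PP)$, and let $A$ be $A_+$ or $A_-$. We
claim that if $b(t)$ is $C^2$ in $L^2(\PP)$ and continuous in $W^{2,2}(\PP)$,
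and
\[
\|b\|\le Ce^{t/2},\qquad\|(\cT-A)b\|\le Ce^{-\eta t},
\]
then $\|b-q\|\le C'e^{-\eta t}$ for some $q\in\ker A$ with $|q|\le C'$.

The components in $\ker A$ and in its complement can be treated separately. In
$\ker A$ we have $\|(e^{-t}b')'\|\le Ce^{-(1+\eta)t}$. The growth bound forces
$e^{-t}b'\to0$, so $\|b'\|\le Ce^{-\eta t}$, and we integrate once more. In the
complement, the Cauchy--Schwarz inequality gives, wherever $b\ne0$,
\[
\cT\|b\|\ge\frac{\langle\cT b,b\rangle}{\|b\|}\ge2a\|b\|-Ce^{-\eta t}.
\]
Recall that $\eta+\eta^2<2a$ and $\cT e^t=0$. So for large $C'$ and any
$\delta>0$, the function $\|b\|-C'e^{-\eta t}-\delta e^t$ has no positive
interior maximum. It is negative at $0$ and near infinity, hence nonpositive.
Letting $\delta\to0$ proves the claim.

Apply the claim first to $A_+$ and $b=(\cT-A_-)(u^0-\lambda t)$, then to $A_-$
and $b=u^0-\lambda t$. The regularity and growth conditions follow from the
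$C^4$ bound on $u^0$, since $A_\pm$ are bounded from $W^{r+2,2}$ to $W^{r,2}$.
We obtain $q\in\cQ$ with $|q|\le C$ and
$\|u^0-q-\lambda t\|\le Ce^{-\eta t}$.

Together with \eqref{eq:average}, this bounds the $L^2$ norm of
$u-q-\lambda t$ in any chart at height $T\ge2$ by $Ce^{-\eta T}$. Since
$L_\infty(q+\lambda t)=c$, also $|L(u-q-\lambda t)|_{0,y}\le Ce^{-\eta T}$. Now
apply \eqref{eq:schauder}. At bounded height the conclusion follows directly
from the hypotheses.
\end{proof}

\begin{thm}\label{thm:inverse}
There is a linear map $P:\cY\to\cX$ with $LPf=f-\bar f$ and
$\|P\|\le C\ell^4$.
\end{thm}

\begin{proof}
By \eqref{eq:mean}, it suffices to define $P$ on functions of mean zero, with
norm at most $C\ell^{5/2}$. Let $\bar f=0$ and $\|f\|_\cY=1$.

Let $\mathcal H$ be the closure of $\{v-m(v):v\in C_c^\infty(M,\R)\}$ in the
norm $\|\D v\|_2+\|\rho^{-2}v\|_2$. By Lemma~\ref{lem:hardy},
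$\|\rho^{-2}v\|_2\le C\ell\|\D v\|_2$ on $\mathcal H$. So $\mathcal H$ is a
Hilbert space for the inner product $\re\int\langle\D u,\D v\rangle$. By
\eqref{eq:mean}, the functional $v\mapsto\int fv$ has norm at most
$C\ell^{3/2}$ on it. Let $u\in\mathcal H$ represent this functional. It depends
linearly on $f$, and $\|\rho^{-2}u\|_2\le C\ell^{5/2}$. For
$v\in C_c^\infty(M)$,
\[
\re\int\langle\D u,\D v\rangle=\int f\,(v-m(v))=\int fv ,
\]
so $Lu=f$ weakly.

The volume form in the chart $\kappa_y$ is comparable to $\rho(y)^{2n}$ times
the Euclidean one. Taking the multiplicity in \eqref{eq:circles} into account,
we get
\[
\|\kappa_y^*u\|_{L^2}\le C\rho(y)^{2-n}e^{t_+(y)/2}\|\rho^{-2}u\|_2 .
\]
Hence $|u|_{4,y}\le C\ell^{5/2}\rho(y)^{2-n}e^{t_+(y)/2}$ by
\eqref{eq:schauder}. Away from the cusps this is the required bound. On each
cusp we apply Lemma~\ref{lem:cusp} to $u/(C\ell^{5/2})$. Thus $u\in\cX$ and
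$\|u\|_\cX\le C\ell^{5/2}$. Set $Pf=u$.
\end{proof}

\section{Existence of the solution}\label{sec:existence}

For small $\phi=u+\sum_i\chi_i(q_i+\lambda_it)\in\cX$, define
\[
\hat\phi=u+\sum_i\chi_i\big(\log(1+q_i)+\lambda_it\big),\qquad
\omega_\phi=\omega_\ep+\ddb\hat\phi,\qquad \cS(\phi)=S(\omega_\phi).
\]
The logarithm is what makes $\cS(\phi)$ tend to a constant along each cusp.

\begin{lem}\label{lem:nonlinear}
There is $r_0>0$, independent of $\ep$, such that on the ball
$\{\|\phi\|_\cX<r_0\}$ we have
$\frac12\omega_\ep\le\omega_\phi\le2\omega_\ep$, and $\cS$ is a smooth map into
$\cY$ with $\|\cS''\|\le C$. Moreover,
\[
\|\cS(0)-s_\ep\|_\cY\le C/R,\qquad\|\cS'(0)+L\|_{\cX\to\cY}\le C/R .
\]
\end{lem}

\begin{proof}
In a chart, scalar curvature is a smooth map from $C^{2,\alpha}$ metrics to
$C^{0,\alpha}$ functions. Each of its derivatives is bounded on bounded sets of
uniformly positive metrics. The normalized metric
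$\rho(y)^{-2}\kappa_y^*\omega_\phi$ depends smoothly on $\phi$, and its
derivatives with respect to $\phi$ are bounded by $C\rho(y)^{-n}$. This gives
the comparison with $\omega_\ep$. It also bounds each derivative of $\cS$ in
the norm $|\cdot|_{0,y}$ by $C\rho(y)^{-n-2}$, which is the estimate needed at
all points with $t_+\le4$.

In a chart at height $T\ge4$ on the $i$-th cusp, drop the index $i$ and use
\eqref{eq:product} to write
\[
\kappa_y^*\omega_\phi=\Omega+e^{-\eta T}\beta,\qquad
\Omega=\omega_{FS}+\ddb\log(1+q)+(a-\lambda)\,\omega_P .
\]
Here $\beta$ is an affine function of $(u,\lambda)$ with values in
$C^{2,\alpha}$, with bounds independent of $T$ and $\ep$. Since
$1+q=\zeta^*(I+H)\zeta/|\zeta|^2$, the first two terms of $\Omega$ form the
pull-back of $\omega_{FS}$ by the projective transformation $(I+H)^{1/2}$.
Hence $\Omega$ has the constant scalar curvature
\[
c(\lambda)=n(n-1)-\frac2{a-\lambda},
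\]
and
\[
e^{\eta T}\big(S(\kappa_y^*\omega_\phi)-c(\lambda)\big)
=\int_0^1S'_{\Omega+re^{-\eta T}\beta}(\beta)\,dr .
\]
The right side, and each of its derivatives with respect to $\phi$, is bounded
in $C^{0,\alpha}$ independently of $T$ and $\ep$. Therefore
$\cS(\phi)-\sum_ic(\lambda_i)\chi_i$ depends smoothly on $\phi$ in the norm
$\|\cdot\|_{0,n+2}$, with uniformly bounded derivatives. This proves the first
assertion.

The bound on $\cS(0)-s_\ep$ is Lemma~\ref{lem:error}; on the cusps this
function is the constant $-s_\ep=O(\ep^2)$. The map $\phi\mapsto\hat\phi$ has
derivative the identity at $0$, so $\cS'(0)+L=B$ by \eqref{eq:L}. By
Lemma~\ref{lem:error}, $B\phi$ vanishes on $\{|\zeta|\le R\}$, and elsewhere
\[
|B\phi|_{0,y}\le C\cdot R^{-1}\rho^{-n-3}\cdot\rho^{1-n}\|\phi\|_\cX
\le CR^{-1}\rho^{-n-2}\|\phi\|_\cX .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
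Put $\cN(\phi)=\cS(\phi)-s_\ep+L\phi$. By Lemma~\ref{lem:nonlinear},
\[
\|\cN(0)\|_\cY\le C_0/R,\qquad\|\cN'(\phi)\|\le C(R^{-1}+\|\phi\|_\cX).
\]
By Theorem~\ref{thm:inverse}, the map $f\mapsto\cN(Pf)$ is defined on the ball
$\{\|f\|_\cY\le2C_0/R\}$ and has Lipschitz constant at most $C\ell^8/R$ there.
Since $R=\ep^{-2/(n+3)}$, this is less than $\frac12$ for small $\ep$. So the
map is a contraction of the ball into itself. For its fixed point $f$ and
$\phi=Pf$,
\[
S(\omega_\phi)=s_\ep+f-LPf=s_\ep+\bar f ,
\]
which is a constant.

Next we check regularity. In a chart, the coefficients $g_{j\bar k}$ of
$\omega_\phi$ are $C^{2,\alpha}$ and $\Delta_g\log\det g$ is constant. So
$\log\det g\in C^{4,\alpha}$ by Schauder theory. Differentiating
$\log\det((g_\ep)_{j\bar k}+\hat\phi_{j\bar k})$ once, we see that each first
derivative of $\hat\phi$ has $g$-Laplacian in $C^{2,\alpha}$, and so lies in
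$C^{4,\alpha}$. Iterating, $\hat\phi$ is smooth. Since $d\hat\phi$ is uniformly
bounded in $C^{3,\alpha}$ in the cusp charts, the same estimates bound all
derivatives of $\hat\phi$ of positive order uniformly in these charts. Also
$|\hat\phi|\le C(1+t)$ on the cusps.

It remains to identify the class and to verify Definition~\ref{def:PT}. Now
$\ep$ is fixed. For small $\ep$, the class
$\pi^*[\omega_X]-2\pi\ep^2\sum_i[E_i]$ contains a K\"ahler form $\omega_Y$. Let
$\sigma$ define $\bigcup_iE_i$. By the Poincar\'e--Lelong formula and the
$\partial\bar\partial$-lemma, we may choose the Hermitian metric so that
$\omega_Y=\omega_X+\ep^2\ddb\log|\sigma|^2$ on $M$. By construction,
$\omega_\ep-\ep^{-2}\omega_X$ is $\ddb$ of a function on $M$ which, near each
$p_i$, differs from $F$ by a smooth function on $X$. Moreover
$\log|\sigma|^2-x$ is smooth on $Y$ near $E_i$. Consequently
\[
\ep^2\omega_\phi=\omega_Y+\ddb\psi,\qquad
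\psi=\ep^2(F-x+\hat\phi)+(\text{a smooth function on }Y)\ \text{ near }E_i .
\]

In a cusp chart, $(\exp(e^Tw/2),v)$ are holomorphic coordinates on $Y$, and the
first of them is $O(e^{-T})$ with all derivatives. It follows that smooth
functions on $Y$ are uniformly bounded in every $C^j$ in these charts, that
$h=t+O(e^{-T})$, and that
$\kappa_y^*\omega_h=\omega_Y|_{E_i}+\omega_P+O(e^{-T})$. So bounds with respect
to $\omega_h$ are the same as uniform bounds in the charts. By
Lemma~\ref{lem:ends}, \eqref{eq:product} and the bounds on $\hat\phi$, the
cscK metric $\ep^2\omega_\phi$ is of Poincar\'e type in the class
$[\omega_Y]$. Replacing $\ep$ by $\ep/\sqrt{2\pi}$ gives the class in the
statement.
\end{proof}

\section{Discussion}\label{sec:discussion}

\paragraph{The scalar curvature and the cusps}
The bound on $\bar f$ in Section~\ref{sec:spaces} shows that $\ep^2\omega_\phi$
has scalar curvature $s=s_X+O(\ep^2)$. By the proof of
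Lemma~\ref{lem:nonlinear}, along $E_i$ the metric $\omega_\phi$ converges at
the rate $e^{-\eta t}$ to the product of a Fubini--Study metric with
$(a-\lambda_i)\omega_P$, where $2/(a-\lambda_i)=n(n-1)-\ep^2s$. This is the
behaviour found by Auvray \cite{Au17b} for general cscK metrics of Poincar\'e
type. The extensions in \cite{Fe} to manifolds with holomorphic vector fields
and to extremal metrics are not considered here.

\paragraph{The case of curves}
If $n=1$, then $Y=X$ and $E_i=p_i$, and the hypothesis excludes
$\mathbb{CP}^1$. For $k\ge1$, uniformization gives a complete hyperbolic metric
of finite area on $M$. Scale it to a metric $\omega$ whose area is that of the
given class. In a suitable coordinate near each puncture,
$\omega=-c\,\ddb t$ with $c>0$. So $\omega+c\sum_i\ddb(\chi_it)$, with
$\chi_i$ cut-off functions near the punctures, extends smoothly over $X$. By
Stokes' theorem it has the same integral as $\omega$. The
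$\partial\bar\partial$-lemma now shows that $\omega$ is of Poincar\'e type in
the given class.

\end{document}
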